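\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Plane permutations with several faces and recurrences for the Zagier--Stanley problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Reidys generalized Chapuy's recursion for one-face maps to plane permutations, that is, pairs $(s,\pi)$ in which $s$ is an $n$-cycle. We remove the hypothesis on $s$. First, for $s$ of any cycle-type, we prove a recurrence for the number of connected pairs with a prescribed cycle-type of the diagonal $s\pi^{-1}$ and with $k$ cycles in $\pi$. Second, for $s$ with any prescribed number of cycles, we prove a recurrence in which the cycle-types of both $\pi$ and the diagonal are prescribed. Both hold in every genus, determine all the numbers from those of plane trees, and become the recurrences of Chen and Reidys when $s$ has one cycle. For ordinary maps the second is quadratic and subtraction-free, and it contains both Chapuy's identity and Louf's cut-and-slide identity. Finally, we prove that no recurrence of the same cycle-splitting kind exists when all three cycle-types are prescribed, already for two faces.
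\end{abstract}

\section{Introduction}

We write $\mathcal S_n$ for the symmetric group on $[n]=\{1,\dots,n\}$ and record cycle-types as partitions $\lambda\vdash n$. The number of parts of $\lambda$ is $\ell(\lambda)$, and $\Aut(\lambda)$ is the product of the factorials of their multiplicities. As in \cite{CR}, $\mu\rhd_{2i+1}\lambda$ means that merging some $2i+1$ parts of $\mu$ into one part gives $\lambda$. The number of ways to choose these parts, equal parts being distinguished, is $\kappa_{\mu,\lambda}$.

Zagier \cite{Zag} and Stanley \cite{Sta} counted the permutations of a given cycle-type whose product with a fixed $n$-cycle has $k$ cycles. The same question can be asked with any permutation in place of the $n$-cycle, and by decomposing into orbits it suffices to treat transitive pairs. So let $(n-1)!\,h(\lambda,\eta,\nu)$ be the number of pairs $(s,\pi)$ generating a transitive subgroup of $\mathcal S_n$ such that $s\pi^{-1}$, $\pi$ and $s$ have cycle-types $\lambda$, $\eta$ and $\nu$. The number $h(\lambda,\eta,\nu)$ counts rooted hypermaps and is symmetric in its three arguments. We put
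\[
h_k(\lambda,\mu)=\sum_{\ell(\rho)=k}h(\lambda,\mu,\rho).
\]

Chen and Reidys \cite{CR} treated the case $\nu=(n)$ by means of plane permutations. In the present notation, their main recurrence is
\begin{multline}\label{CR1}
\bigl(n+1-\ell(\lambda)-\ell(\eta)\bigr)h_1(\lambda,\eta)\\
=\sum_{i\ge1}\sum_{\mu\rhd_{2i+1}\lambda}\kappa_{\mu,\lambda}h_1(\mu,\eta)
+\sum_{i\ge1}\sum_{\mu\rhd_{2i+1}\eta}\kappa_{\mu,\eta}h_1(\lambda,\mu).
\end{multline}
Summing over $\eta$, they obtained
\begin{multline}\label{CR2}
\bigl(n+1-k-\ell(\lambda)\bigr)h_k(\lambda,(n))\\
=\sum_{i\ge1}\binom{k+2i}{k-1}h_{k+2i}(\lambda,(n))
+\sum_{i\ge1}\sum_{\mu\rhd_{2i+1}\lambda}\kappa_{\mu,\lambda}h_k(\mu,(n)),
\end{multline}
and from this the Zagier--Stanley formula for a product of two $n$-cycles. These recurrences generalize Chapuy's identity for one-face maps \cite{Cha}, which also underlies the bijection in \cite{CFF}.

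For several faces, the closest work is that of Louf \cite{L1}. He found a quadratic counterpart of Chapuy's identity for planar maps, with control of the vertex degrees, and he treated two-face precubic maps in any genus. He also raised the question of unifying the one-face and planar constructions. The Toda and KP hierarchies yield recurrences for bipartite maps with one prescribed degree distribution; see Louf \cite{L2} and Bonzom \cite{Bon}. Using characters, Bai and Chen \cite{BC} enumerated a family of two-face hypermaps, and Chen \cite{Che} obtained recursions in the number of cycles of a product. Ben Dali \cite{BD} gave differential equations of another kind, which keep all three cycle-types. To our knowledge, neither \eqref{CR1} nor \eqref{CR2} has been extended to an arbitrary number of faces.

The paper is organized as follows. In Section 2 we set up generating functions and express the merging of cycles by shifts of variables. In Section 3 we prove two identities for these generating functions. The biorthogonal polynomials used there, and their expression through shifts, are standard for the two-matrix model \cite{AvM,BEH}; we prove what we need. The new step is to take a truncated trace of the relation $[Y^2,X^2]=4XY+2$, which follows from $[Y,X]=1$, and to interpret each resulting term.

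Section 4 contains the main results. Theorem \ref{T1} extends \eqref{CR2} from $(n)$ to every cycle-type $\nu$, and so gives a recurrence for the Zagier--Stanley problem for two arbitrary conjugacy classes. Theorem \ref{T2} extends \eqref{CR1} from $h_1$ to every $h_m$.

One would like a common refinement, with $\lambda$, $\eta$ and $\nu$ all prescribed. In Section 5 we define the class of splitting recurrences, which contains \eqref{CR1}, and prove in Theorem \ref{T3} that it contains no such refinement.

\section{Plane permutations with several faces}

The following extension of the notion of a plane permutation is taken from \cite{CR2}.

\begin{definition}
A plane permutation on $[n]$ is a pair $\mathfrak p=(s,\pi)$ of elements of $\mathcal S_n$. Its vertical is $\pi$, its diagonal is $D_{\mathfrak p}=s\pi^{-1}$, and its faces are the cycles of $s$. Its components are the orbits of the group generated by $s$ and $\pi$.
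\end{definition}

We may view $\mathfrak p$ as a bipartite map with edge set $[n]$. The black vertices are the cycles of $D_{\mathfrak p}$, the white vertices are the cycles of $\pi$, and an $s$-cycle of length $j$ is a face with $2j$ sides. For connected $\mathfrak p$ of genus $g$, Euler's formula reads
\begin{equation}\label{euler}
n+1-\ell(\lambda)-\ell(\eta)=2g+\ell(\nu)-1 .
\end{equation}
This number is nonnegative, and it vanishes only for plane trees. In that case \cite{GJ1}
\begin{equation}\label{trees}
h(\lambda,\eta,(n))=\frac{n\,(\ell(\lambda)-1)!\,(\ell(\eta)-1)!}{\Aut(\lambda)\Aut(\eta)} .
\end{equation}

Let $p_\lambda=\prod_i p_{\lambda_i}$ and $q_\mu=\prod_i q_{\mu_i}$, and let $\theta=\sum_i iq_i\,\partial/\partial q_i$. We set
\[
F=\sum_{n\ge1}\frac1n\sum_{\lambda,\mu\vdash n}\sum_{k\ge1}h_k(\lambda,\mu)\,u^kp_\lambda q_\mu,
\qquad H=\theta F,\qquad \tau=e^F .
\]
Thus the coefficients of $H$ are the numbers $h_k(\lambda,\mu)$, and $\tau$ is the exponential generating function of all plane permutations. We use the classical Schur function expansion (see \cite[Section 3]{GJ2})
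\begin{equation}\label{schur}
\tau=\sum_\rho s_\rho(p)s_\rho(q)\prod_{(i,j)\in\rho}(u+j-i),
\end{equation}
in which the $p_i$ and the $q_i$ are regarded as power sums.

For a series $\Phi$ we use the following notation.
\begin{itemize}
\item $\Phi^*$ is obtained by exchanging $p$ and $q$. Note that $F^*=F$.
\item $\Phi^{\pm x}$ is obtained by $p_i\mapsto p_i\pm x^i$, and $\Phi^{+x-y}$ by $p_i\mapsto p_i+x^i-y^i$.
\item $\Phi_\pm$ is obtained by $u\mapsto u\pm1$.
\item $\delta_x\Phi=\frac12(\Phi^{+x}-\Phi^{-x})$ and $\delta_u\Phi=\frac12(\Phi_+-\Phi_-)$.
\item $\langle\sum_{i\ge0}\Phi_ix^i\rangle=\sum_{i\ge1}\Phi_ip_i$ and $\langle\!\langle\sum_{i,j\ge1}\Phi_{ij}x^iy^j\rangle\!\rangle=\sum_{i,j\ge1}\Phi_{ij}p_ip_j$.
\end{itemize}
A shift selects a set of cycles, and a bracket merges the selected cycles into one.

\begin{lemma}\label{merge}
We have
\[
\langle\delta_xp_\mu\rangle=\ell(\mu)p_\mu+\sum_{i\ge1}\ \sum_{\lambda:\,\mu\rhd_{2i+1}\lambda}\kappa_{\mu,\lambda}p_\lambda,
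\qquad
u\,\delta_uu^j=ju^j+\sum_{i\ge1}\binom{j}{2i+1}u^{j-2i}.
\]
\end{lemma}

\begin{proof}
Expand $\prod_j(p_{\mu_j}\pm x^{\mu_j})$ as a sum over the sets of parts that contribute a power of $x$. Exactly the sets of odd size survive in $\delta_xp_\mu$, and the bracket merges each of them. The singletons give $\ell(\mu)p_\mu$. The second formula is the binomial theorem.
\end{proof}

The additional terms needed for several faces are built from
\[
a=\frac{\tau^{+x}}{\tau},\qquad b=\frac{\tau^{-x}}{\tau},\qquad
\gamma=u\,\frac{\tau_+\tau_-}{\tau^2},\qquad
G(x,y)=\frac{\tau^{+x}\tau^{-y}}{\tau^2}-\frac{\tau^{+x-y}}{\tau}.
\]
The series $G$ is divisible by $xy$. We put
\begin{gather*}
R=G(x,x)=ab-1,\qquad S=\langle R\rangle,\qquad T=\langle(1+R)\,\delta_xH\rangle,\\
J=\langle(a_+-a)(b_--b)\rangle,\qquad
E=\tfrac12\bigl\langle\!\bigl\langle G(x,x)G(y,y)-G(x,y)G(y,x)\bigr\rangle\!\bigr\rangle .
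\end{gather*}

\section{A trace identity}

In each series above, the coefficient of any monomial in $p,q,x,y$ is a polynomial in $u$. It therefore suffices to prove identities among them for positive integers $u$. Throughout this section $u=N\ge1$ is an integer.

Let $\mathcal H=\mathbb Q[z][[p,q,x,y]]$, a module over $\mathbb Q[[p,q,x,y]]$, and put
\[
V=\sum_{i\ge1}\frac{p_iz^i}{i},\qquad W=\sum_{i\ge1}\frac{q_iz^i}{i}.
\]
Let $(\cdot,\cdot)_0$ be the bilinear form with $(z^i,z^j)_0=i!$ for $i=j$ and $0$ otherwise. We define
\[
(\varphi\,|\,\psi)=(\varphi e^V,\psi e^W)_0,\qquad
X\varphi=z\varphi,\qquad Y\varphi=\varphi'+V'\varphi,\qquad M=XY,
\]
where primes on functions denote derivatives in $z$. Multiplication by $z$ and differentiation are adjoint for $(\cdot,\cdot)_0$. Hence
\begin{equation}\label{adj}
(Y\varphi\,|\,\psi)=(\varphi\,|\,z\psi),\qquad
(X\varphi\,|\,\psi)=(\varphi\,|\,\psi'+W'\psi),\qquad YX-XY=1 .
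\end{equation}

\begin{lemma}\label{gram}
We have $\det\bigl((z^i|z^j)\bigr)_{0\le i,j<N}=\tau\prod_{i<N}i!$.
\end{lemma}

\begin{proof}
Write $e^V=\sum v_mz^m$ and $e^W=\sum w_mz^m$, so that $(z^i|z^j)=\sum_m m!\,v_{m-i}w_{m-j}$. By the Cauchy--Binet and Jacobi--Trudi formulas, the determinant is
\[
\sum_{\ell(\rho)\le N}s_\rho(p)s_\rho(q)\prod_{i=1}^N(\rho_i+N-i)! .
\]
Now compare with \eqref{schur}, where the terms with $\ell(\rho)>N$ vanish.
\end{proof}

In particular the determinant is invertible. So for every $\varphi$ there is a unique polynomial $\Pi_N\varphi$ of degree less than $N$ with $(\varphi-\Pi_N\varphi\,|\,z^j)=0$ for all $j<N$. We set $\Pi_0=0$ and $P_j=(1-\Pi_j)z^j$, and we let $c_j(\varphi)$ be the coefficient of $z^j$ in $\Pi_{j+1}\varphi$. Then
\[
\Pi_{j+1}\varphi-\Pi_j\varphi=c_j(\varphi)P_j,
\qquad\text{and}\qquad
(\varphi\,|\,z^j)=c_j(\varphi)\,(P_j|z^j)\ \text{ if }\Pi_j\varphi=0 .
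\]
Since $(P_j|z^j)$ is a quotient of consecutive determinants, Lemma \ref{gram} gives
\[
(P_N|z^N)=\gamma\,(P_{N-1}|z^{N-1}).
\]

Write $\Pi=\Pi_N$, and let $\mathcal H_1$ and $\mathcal H_2$ be its image and kernel. The blocks of an operator $O$ on $\mathcal H_1\oplus\mathcal H_2$ are denoted by $O_{ij}:\mathcal H_j\to\mathcal H_i$. We name the blocks of $X$ and $Y$ by
\[
X=\begin{pmatrix}A&C\\ e&A'\end{pmatrix},\qquad
Y=\begin{pmatrix}B&f\\ D&B'\end{pmatrix},\qquad\text{and put}\qquad K=CD .
\]
All traces and determinants below are taken on $\mathcal H_1$, which is free of rank $N$.

The blocks $e$ and $f$ have rank one:
\begin{equation}\label{ef}
e\varphi=c_{N-1}(\varphi)P_N\quad(\varphi\in\mathcal H_1),\qquad
f\varphi=\gamma\,c_N(\varphi)P_{N-1}\quad(\varphi\in\mathcal H_2).
\end{equation}
The first formula is immediate. For the second, $(Y\varphi|z^j)=(\varphi|z^{j+1})$ vanishes for $j<N-1$ and equals $c_N(\varphi)(P_N|z^N)$ for $j=N-1$. It follows that $\tr(fe)=\gamma$ and $\tr(fefe)=\gamma^2$.

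\medskip\noindent\textbf{Observation.}
By \eqref{adj}, the adjoints of $X,Y,\Pi$ are the operators $Y,X,\Pi$ with $p$ and $q$ exchanged. Hence applying $*$ to the trace of a product of blocks amounts to reversing the product and exchanging
\[
A\leftrightarrow B,\qquad A'\leftrightarrow B',\qquad C\leftrightarrow D,\qquad e\leftrightarrow f,\qquad M_{12}\leftrightarrow M_{21}.
\]

Now let $r=(1-xz)^{-1}$ and $\phi=(1-\Pi)r$, so that $V'=\langle xr\rangle$ and $zV'=\langle r\rangle$. If $\psi$ is a polynomial of degree at most $N$, then $(\psi(z)-\psi(1/x))r$ is a polynomial in $z$ of degree less than $N$. Therefore, for $\psi$ free of $x$,
\begin{equation}\label{div}
(1-\Pi)(r\psi)=\psi(1/x)\,\phi,\quad
(1-\Pi)(V'\psi)=\langle x\,\psi(1/x)\,\phi\rangle,\quad
(1-\Pi)(zV'\psi)=\langle\psi(1/x)\,\phi\rangle .
\end{equation}

\begin{lemma}\label{heine}
We have
\[
x^NP_N(1/x)=b,\qquad c_{N-1}(r)=x^{N-1}a,\qquad (1-xz)\phi=x^Na\,P_N^{+x}.
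\]
\end{lemma}

\begin{proof}
Multiplying $e^V$ by a series $\omega$ multiplies the determinant of Lemma \ref{gram} by $\det\omega_{11}$. The shift by $-x$ corresponds to $\omega=1-xz$, so $b=\det(1-xA)$. Since $A$ is multiplication by $z$ modulo $P_N$, the first formula follows.

The shift by $+x$ corresponds to $\omega=r$. The polynomial $(1-xz)\phi=1-(1-xz)\Pi r$ has degree at most $N$, and it is orthogonal to $1,\dots,z^{N-1}$ for the shifted form. Comparing coefficients of $z^N$, we see that it equals $x\,c_{N-1}(r)P_N^{+x}$. Its value at $z=1/x$ is $1$, while the first formula gives $x^NP_N^{+x}(1/x)=1/a$. This proves the other two formulas.
\end{proof}

We shall also use the lemma in the form $c_N(\phi)=c_N(r)=x^Na_+$ and $x^{N-1}P_{N-1}(1/x)=b_-$. The latter is true for $N=1$ too, because $\tau=1$ at $u=0$.

\begin{lemma}\label{var}
If $\varphi$ does not depend on $q$, then $\theta(\Pi\varphi)=M_{12}(1-\Pi)\varphi$. If $\varphi$ does not depend on $p_1$, then $\partial_{p_1}(\Pi\varphi)=C(1-\Pi)\varphi$. Moreover,
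\[
i\,\partial_{p_i}F=\tr(X^i)_{11},\qquad
H=\tr(zV')_{11}=\tr M_{11}-\binom N2,\qquad
\theta H=\tr(M_{12}M_{21}).
\]
\end{lemma}

\begin{proof}
Apply $\theta$ to $((1-\Pi)\varphi\,|\,z^j)=0$, where $j<N$. By \eqref{adj},
\[
(\theta(\Pi\varphi)\,|\,z^j)=((1-\Pi)\varphi\,|\,z^{j+1}W')=((1-\Pi)\varphi\,|\,jz^j+z^{j+1}W')=(M(1-\Pi)\varphi\,|\,z^j).
\]
This proves the first claim. The second follows in the same way from $\partial_{p_1}V=z$.

The formula for $\partial_{p_i}F$ is the logarithmic derivative of Lemma \ref{gram}. The formula for $H$ follows from $H=\sum_i ip_i\partial_{p_i}F$ and $M=z\partial_z+zV'$. Finally, apply the first claim to $\varphi=zV'z^j$ for $j<N$. Since $(zV')_{21}=M_{21}$, we get $\theta H=\tr(M_{12}M_{21})$.
\end{proof}

\begin{lemma}\label{K}
We have $\tr K=S=S^*$, $\ \tr K^2=S^2-2E$ and $E=E^*$. Furthermore,
\begin{equation}\label{Rlin}
R=\sum_{i\ge1}i\,x^{i+1}\,\partial_{p_i}\partial_{p_1}F .
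\end{equation}
\end{lemma}

\begin{proof}
By \eqref{div}, $K=\langle K_x\rangle$, where $K_x$ is the rank one operator $\psi\mapsto\psi(1/x)\,xC\phi$. By Lemma \ref{heine},
\[
xC\phi=-\Pi\bigl((1-xz)\phi\bigr)=x^Na\,(P_N-P_N^{+x}).
\]
By the same lemma, the value of this polynomial at $z=1/y$ is $(x/y)^NG(x,y)$. Hence
\[
\tr K_x=G(x,x),\qquad \tr(K_xK_y)=G(x,y)G(y,x).
\]
Taking brackets gives $\tr K$ and $\tr K^2$. Both are fixed by $*$ by the Observation. By Lemma \ref{var}, the right side of \eqref{Rlin} equals $x\tr(C\,r_{21})=\tr K_x=R$.
\end{proof}

We put $U=Af+fA'$ and $U'=eB+B'e$.

\begin{lemma}\label{U}
We have
\[
\tr(M_{12}U')=2T,\qquad \tr(UM_{21})=2T^*=2\gamma\,(\delta_uH+J-S).
\]
\end{lemma}

\begin{proof}
Lemma \ref{var} gives $M_{12}P_N=-\theta P_N$ and $M_{12}\phi=\theta(\Pi r)$. For $\psi\in\mathcal H_1$ free of $x$, we use \eqref{div} with $N-1$ in place of $N$ to get
\[
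c_{N-1}(B\psi)=c_{N-1}(V'\psi)=\langle x^N\psi(1/x)\,a\rangle .
\]
Also $B'P_N=(1-\Pi)(V'P_N)=\langle x^{1-N}b\,\phi\rangle$. Hence, by \eqref{ef},
\begin{align*}
\tr(M_{12}eB)&=c_{N-1}(BM_{12}P_N)=-\langle a\,\theta b\rangle,\\
\tr(M_{12}B'e)&=c_{N-1}(M_{12}B'P_N)=\langle b\,\theta a\rangle .
\end{align*}
Since $b\,\theta a-a\,\theta b=ab\,(H^{+x}-H^{-x})$, their sum is $2T$. The Observation now gives $\tr(UM_{21})=2T^*$.

We compute this last trace in a second way. By \eqref{div}, $M_{21}\psi=\langle\psi(1/x)\phi\rangle$. Moreover $AP_{N-1}=zP_{N-1}-P_N$, and
\[
x\,c_N(z\phi)=c_N(\phi)-c_N((1-xz)\phi)=x^N(a_+-a).
\]
Therefore, by \eqref{ef},
\begin{align*}
\tr(AfM_{21})&=\gamma\,c_N(M_{21}AP_{N-1})=\gamma\,\langle(b_--b)\,a_+\rangle,\\
\tr(fA'M_{21})&=\gamma\,c_N(zM_{21}P_{N-1})=\gamma\,\langle b_-\,(a_+-a)\rangle .
\end{align*}
Their sum is $\gamma\,\bigl(2J-2S+\langle a_+b\rangle+\langle ab_-\rangle\bigr)$.

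In the basis $P_0,\dots,P_{N-1}$ we have $H=\sum_{j<N}c_j(zV'P_j)$. By \eqref{div}, it follows that $H_+-H=\langle a_+b\rangle$ and $H-H_-=\langle ab_-\rangle$. These add up to $2\delta_uH$, which completes the proof.
\end{proof}

\begin{proposition}\label{main}
We have $\gamma=u+S$ and
\begin{align}
(\theta+1)H&=T+T^*+uS+E,\label{I1}\\
(\theta+1)H&=T+(u+S)(\delta_uH+J)-S^2+E.\label{I2}
\end{align}
\end{proposition}

\begin{proof}
The diagonal blocks of $YX-XY=1$ are
\begin{equation}\label{diag}
BA-AB=1+K-fe,\qquad B'A'-A'B'=1+ef-DC .
\end{equation}
The trace of the first relation gives $\gamma=N+S$. The off-diagonal blocks give $M_{12}=Af+CB'=BC+fA'$ and $M_{21}=eB+A'D=DA+B'e$. Thus
\begin{equation}\label{off}
BC+CB'=2M_{12}-U,\qquad DA+A'D=2M_{21}-U' .
\end{equation}

Now take the trace of the upper left block of $Y^2X^2-X^2Y^2=4M+2$. The products of the blocks $(X^2)_{11}$ and $(Y^2)_{11}$ cancel in the trace. By Lemma \ref{var} we are left with
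\begin{equation}\label{t12}
4H+2N^2=t_1-t_2,
\end{equation}
where
\[
t_1=\tr\bigl((Bf+fB')(eA+A'e)\bigr),\qquad t_2=\tr\bigl((AC+CA')(DB+B'D)\bigr).
\]

We compare $t_1$ with $\tr(UU')$, and $t_2$ with the trace of the product of the two operators in \eqref{off}. In each comparison, two of the four terms agree by cyclicity of the trace on $\mathcal H_1$. The other two differ by commutators, which we evaluate by \eqref{diag}:
\begin{align*}
t_1-\tr(UU')&=\tr\bigl((AB-BA)fe\bigr)+\tr\bigl(f(B'A'-A'B')e\bigr)\\
&=2\gamma^2-\tr(Kfe)-\tr(fDCe),\\
t_2-\tr\bigl((2M_{12}-U)(2M_{21}-U')\bigr)&=\tr\bigl((BA-AB)K\bigr)+\tr\bigl(C(A'B'-B'A')D\bigr)\\
&=2\tr K^2-\tr(Kfe)-\tr(fDCe).
\end{align*}
When we subtract, the traces of $UU'$, $Kfe$ and $fDCe$ all cancel. By Lemmas \ref{var}, \ref{K} and \ref{U},
\begin{align*}
t_1-t_2&=2\gamma^2-2\tr K^2-4\tr(M_{12}M_{21})+2\tr(M_{12}U')+2\tr(UM_{21})\\
&=2N^2+4NS+4E-4\theta H+4T+4T^* .
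\end{align*}
Together with \eqref{t12}, this is \eqref{I1}. Substituting $T^*=(u+S)(\delta_uH+J-S)$ gives \eqref{I2}.
\end{proof}

\section{Recurrences for any number of faces}

We first let $p$ record the diagonal, $q$ the faces, and $u$ the number of cycles of the vertical. Thus $h_k(\lambda,\nu)$ counts, up to the factor $(n-1)!$, connected plane permutations with diagonal of type $\lambda$, with $s$ of type $\nu$, and with $k$ cycles in $\pi$.

\begin{theorem}\label{T1}
For all $\lambda,\nu\vdash n$ and $k\ge1$,
\begin{align*}
\bigl(n+1-k-\ell(\lambda)\bigr)h_k(\lambda,\nu)
={}&\sum_{i\ge1}\binom{k+2i}{k-1}h_{k+2i}(\lambda,\nu)
+\sum_{i\ge1}\sum_{\mu\rhd_{2i+1}\lambda}\kappa_{\mu,\lambda}h_k(\mu,\nu)\\
&+[u^kp_\lambda q_\nu]\Bigl(\langle R\,\delta_xH\rangle+S\,\delta_uH+(u+S)J-S^2+E\Bigr).
\end{align*}
The last term is a polynomial in the numbers $h_j(\mu,\nu')$ in which $\nu'$ consists of some, but not all, of the parts of $\nu$. It vanishes for $\nu=(n)$, which gives \eqref{CR2}. The recurrence and \eqref{trees} determine all $h_k(\lambda,\nu)$.
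\end{theorem}

\begin{proof}
In \eqref{I2}, write $T=\langle\delta_xH\rangle+\langle R\,\delta_xH\rangle$. Extract the coefficient of $u^kp_\lambda q_\nu$, and apply Lemma \ref{merge} to $\langle\delta_xH\rangle$ and $u\,\delta_uH$. This gives the recurrence.

Each of $R$, $G$, $\delta_xH$, $\delta_uH$, $a_+-a$ and $b_--b$ is a power series without constant term in shifts of $F$ and $H$. Each summand of the last term contains at least two such factors, and no shift or bracket acts on $q$. So the parts of $\nu$ are always shared among at least two coefficients of $F$.

If $k+\ell(\lambda)\ge n+1$, then \eqref{euler} shows that $h_k(\lambda,\nu)$ is zero or a sum of the numbers \eqref{trees}. The other values follow by induction on $\ell(\nu)$ and, for fixed $\nu$, by downward induction on $k+\ell(\lambda)$.
\end{proof}

\begin{example}
Let $\nu=(2,2)$ and $\lambda=(4)$. The only input to the last term is $[q_2]F=\frac12(up_1^2+u^2p_2)$. The coefficients of $q_2$ in $R$, $\delta_xH$, $a_+-a$ and $b_--b$ are
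\[
ux^2,\qquad 2up_1x+u^2x^2,\qquad p_1x+(u+1)x^2,\qquad p_1x+(u-1)x^2 .
\]
So the last term is the coefficient of $u^k$ in $u^3+u(u^2-1)$. For $k=3$ we get $h_3((4),\nu)=2$. For $k=1$ we get
\[
3\,h_1((4),\nu)=h_3((4),\nu)+h_1((2,1,1),\nu)-1=2+2-1 .
\]
Indeed, the products of a $4$-cycle with the three permutations of type $(2,2)$ are two transpositions and one $4$-cycle.
\end{example}

Next we let $q$ record the vertical and $u$ the number of faces. Now $h_m(\lambda,\eta)$ refers to a diagonal of type $\lambda$, a vertical of type $\eta$, and $m$ faces.

\begin{theorem}\label{T2}
For all $\lambda,\eta\vdash n$ and $m\ge1$,
\begin{align*}
\bigl(n+1-\ell(\lambda)-\ell(\eta)\bigr)h_m(\lambda,\eta)
={}&\sum_{i\ge1}\sum_{\mu\rhd_{2i+1}\lambda}\kappa_{\mu,\lambda}h_m(\mu,\eta)
+\sum_{i\ge1}\sum_{\mu\rhd_{2i+1}\eta}\kappa_{\mu,\eta}h_m(\lambda,\mu)\\
&+[u^mp_\lambda q_\eta]\Bigl(\langle R\,\delta_xH\rangle+\langle R\,\delta_xH\rangle^*+uS+E\Bigr).
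\end{align*}
The last term is a polynomial in the numbers $h_j$ with $j<m$. It vanishes for $m=1$, which gives \eqref{CR1}. The recurrence and \eqref{trees} determine all $h_m(\lambda,\eta)$.
\end{theorem}

\begin{proof}
Extract coefficients in \eqref{I1} and use Lemma \ref{merge}. The series $F$ is divisible by $u$, and no shift of $u$ occurs. Every summand of the last term contains either two factors built from $F$, or one such factor and the factor $u$. So only $h_j$ with $j<m$ appear. We conclude as before, by induction on $m$ and downward induction on $\ell(\lambda)+\ell(\eta)$.
\end{proof}

\begin{example}
Let $\lambda=\eta=(3,3)$, so that $h_2=9$ and $h_4=3$. The coefficient of $p_3^2q_3^2$ is $0$ in $\langle R\,\delta_xH\rangle$, it is $4u^2+8u^4$ in $uS$, and it is $u^4-u^2$ in $E$. Since $h_2((3,1,1,1),(3,3))=12$, the theorem reads
\[
3\cdot9=12+12+4-1\quad(m=2),\qquad 3\cdot3=8+1\quad(m=4).
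\]
Thus $E$ cannot be omitted, and its coefficients take both signs.
\end{example}

In two important cases $E$ vanishes. By \eqref{Rlin}, both $R$ and $S$ are linear in $F$ with nonnegative coefficients, so the recurrence is then quadratic and subtraction-free. Once $q$ is specialized, $\theta$ stands for multiplication of $p_\lambda$ by $|\lambda|$.

\begin{corollary}\label{cor}
\emph{(a)} Set $q_i=v$ for all $i$, so that $H$ records the type of the diagonal, the number of cycles of the vertical and the number of faces. With $\delta_v$ defined like $\delta_u$,
\[
(\theta+1)H=\langle(1+R)\,\delta_xH\rangle+(v+S)\,\delta_vH+uS .
\]
\emph{(b)} Set $q_2=1$ and $q_i=0$ for $i\ne2$, so that $H$ counts rooted maps of all genera by vertex degrees and number of faces. Then
\[
\bigl(\tfrac12\theta+1\bigr)H=\langle(1+R)\,\delta_xH\rangle+u\langle R\rangle .
\]
\end{corollary}

\begin{proof}
We must specialize $T^*$ and $E$ in \eqref{I1}. As $H$, $S$ and $E$ are fixed by $*$, we may instead specialize $p$ in $T$ and $E$.

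If all $p_i=v$, then $\langle\Phi\rangle=v\,(\Phi(1)-\Phi(0))$, and $\delta_x$ becomes $\delta_v$ at $x=1$. Setting $x=y=1$ is legitimate because the coefficient of each $q_\mu$ is a polynomial. Hence $S=vR(1)$ and $T=(v+S)\delta_vH$. Also $E=0$, since the series defining it vanishes at $x=y$.

In the second case the bracket extracts the coefficient of $x^2$. Since $x^3$ divides $R\,\delta_xH$, we get $T=\partial_{p_2}H=\frac12\theta H$. Since $xy$ divides $G$, the coefficients of $x^2y^2$ in $G(x,x)G(y,y)$ and $G(x,y)G(y,x)$ agree, so $E=0$.
\end{proof}

\noindent\textbf{Remark.}
The coefficient of $u^1$ in (b) is Chapuy's identity \cite{Cha}, with vertex degrees. By \eqref{Rlin}, $R$ counts rooted maps with a marked leaf. So the planar part of (b) equates $m-1$ times the number of planar maps with $m$ faces to a number of pairs of planar maps, one with a marked vertex and one with a marked leaf. This is Louf's cut-and-slide identity \cite{L1}. The term $u\langle R\rangle$ covers the case in which the first map has no edges.

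\section{Prescribing all three cycle-types}

We now make precise what it would mean to extend \eqref{CR1} to a fixed type $\nu$.

\begin{definition}
A splitting of $(\lambda,\eta,\nu)$ is a plane permutation on $[n]$, connected or not, with $s$ of type $\nu$, together with a partition of its black vertices and a partition of its white vertices into groups. The total degrees of the black groups must form $\lambda$, and those of the white groups must form $\eta$. At least one group must be nontrivial, that is, have more than one vertex. The local data of a splitting are:
\begin{itemize}
\item for each component, its face lengths and its numbers of black and white vertices;
\item for each nontrivial group, its colour, and the degree and component of each member.
\end{itemize}
A splitting recurrence for $\nu$ is a complex-valued function $w$ of the local data such that, whenever $\ell(\lambda)+\ell(\eta)\le n$,
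\begin{equation}\label{split}
\bigl(n+1-\ell(\lambda)-\ell(\eta)\bigr)h(\lambda,\eta,\nu)=\frac1{n!}\sum_{\text{splittings of }(\lambda,\eta,\nu)}w .
\end{equation}
\end{definition}

Any number of cycles may be split, into any number of pieces. The weights may have any sign and may depend on $\nu$. Disconnected splittings allow for nonlinear terms.

For $\nu=(n)$, we obtain \eqref{CR1} by taking $w=n$ when there is a single nontrivial group and its size is odd, and $w=0$ otherwise. Theorem \ref{T1} is a relation of the form \eqref{split} summed over all $\eta$ with $k$ parts. To see this, write $S\delta_uH+(u+S)J$ as $(\gamma-u)\delta_uH+\gamma J$ and expand the exponentials: each bracket forms a black group, and the factor $u$ forms a white group. We shall show that this summation over $\eta$ is necessary.

The following count is a standard consequence of Good's form of Lagrange inversion \cite{Goo}.

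\begin{lemma}\label{forest}
Take $k\ge1$ black and $l\ge1$ white labelled vertices. Prescribe the number of children of each, with sum $l-\alpha$ over the black vertices and sum $k-\beta$ over the white ones. The number of bicoloured plane forests on these vertices, consisting of a sequence of $\alpha$ white-rooted trees and a sequence of $\beta$ black-rooted trees, is
\[
(k-1)!\,(l-1)!\,\bigl(kl-(l-\alpha)(k-\beta)\bigr).
\]
In particular, there are $(k-1)!\,(l-1)!$ unrooted plane trees on these vertices with any prescribed positive degrees that sum to $k+l-1$ in each colour.
\end{lemma}

\begin{proof}
Let $P(y)=\sum_ip_{i+1}y^i$ and $Q(x)=\sum_iq_{i+1}x^i$. By Good's formula, the generating polynomial of such forests, without labels, is
\[
[x^ky^l]\;x^\beta y^\alpha P^kQ^l\Bigl(1-\frac{yP'}{P}\cdot\frac{xQ'}{Q}\Bigr)
=\Bigl(1-\frac{l-\alpha}{k}\cdot\frac{k-\beta}{l}\Bigr)\,[y^{l-\alpha}]P^k\;[x^{k-\beta}]Q^l .
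\]
Labelling the vertices turns the two multinomial coefficients into $k!$ and $l!$. For the last claim, cut one of the $k+l-1$ edges of the tree and take $\alpha=\beta=1$.
\end{proof}

\begin{theorem}\label{T3}
For every $d\ge4$, there is no splitting recurrence for $\nu=(3d,d)$.
\end{theorem}

\begin{proof}
Let $n=4d$ and suppose that \eqref{split} holds. Take $2d$ black and $2d$ white labels, and arrange those of each colour into $d$ ordered pairs. A state assigns to each pair either the degrees $(2,2)$ or the degrees $(3,1)$. Its sign is $(-1)^j$, where $j$ is the number of pairs of the second kind.

Each state determines partitions $\lambda,\eta\vdash n$ with $\ell(\lambda)+\ell(\eta)=n$. We multiply \eqref{split} by $\Aut(\lambda)\Aut(\eta)$, which attaches the labels to the vertices on the left and to the groups on the right. Then we sum over all states with their signs. Any contribution that does not depend on the state of some fixed pair cancels in this sum.

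\emph{The right side.} A splitting has more than $n$ vertices and two faces. By \eqref{euler} it cannot be connected, and it must consist of two trees, with $3d$ and $d$ edges. So it has $n+2$ vertices and at most two nontrivial groups. Call a label active if its group is nontrivial or lies in the small tree. There are at most $d+3<2d$ active labels, so some pair contains none.

Fix the set of active labels and such a pair. Fix also how the active labels are split and how the pieces are distributed between the two trees. This determines the local data. The inactive labels are vertices of the large tree, and by Lemma \ref{forest} the number of large trees does not depend on the state of the chosen pair. Hence the signed sum of the right sides is $0$.

\emph{The left side.} It is $n$ times the number of unrooted planar bipartite maps with the given labelled vertices and with faces of $6d$ and $2d$ sides. Indeed, such a map has $n$ vertices and $n$ edges, so it has an edge that is not multiple and therefore no nontrivial automorphism.

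The map has a unique cycle, which separates the two faces. If the cycle has length $2c$, then $c\le d$, and $d-c$ further vertices lie on the side of the small face. This time call these $d+c$ vertices active. The others form a forest attached to the other side of the cycle. Suppose that some pair contains no active label. Then both colours occur in the forest, and by Lemma \ref{forest} the contribution of this active set cancels.

What remains is the case in which $c=d$ and each pair has exactly one label on the cycle. Suppose that $\alpha$ black pairs and $\beta$ white pairs are in state $(3,1)$. There are $2^{2d-\alpha-\beta}$ choices for the labels on the cycle, and $d!\,(d-1)!$ ways to arrange them around the small face. The forest has $d$ vertices of each colour, $\alpha$ white roots and $\beta$ black roots. So the signed sum of the left sides is
\[
n\,d!\,(d-1)!^3\sum_{\alpha,\beta}\binom d\alpha\binom d\beta(-1)^{\alpha+\beta}2^{2d-\alpha-\beta}\bigl(d^2-(d-\alpha)(d-\beta)\bigr).
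\]
We have $\sum_\alpha\binom d\alpha(-1)^\alpha2^{d-\alpha}=1$ and $\sum_\alpha\binom d\alpha(-1)^\alpha2^{d-\alpha}(d-\alpha)=2d$. The double sum is therefore $-3d^2\neq0$, a contradiction.
\end{proof}

\section{Conclusion}

Both recurrences of Chen and Reidys extend to any number of faces, with the same left side and the same odd splittings. The only change is an explicit term built from plane permutations with fewer faces. Any two of the three cycle-types can be prescribed, together with the number of cycles of the third permutation. A splitting recurrence cannot in general prescribe all three.

Our proofs are algebraic, whereas that of \eqref{CR1} in \cite{CR} is combinatorial. We do not know a combinatorial explanation of the term $E$, nor a subtraction-free form of Theorems \ref{T1} and \ref{T2} in general. Also, Theorem \ref{T3} does not exclude recurrences for all three types that change the face lengths, or that take all planar numbers as initial values.

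\end{document}
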